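\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Sl}{\mathfrak{sl}}
\newcommand{\exterior}{{\textstyle\bigwedge}}
\newcommand{\Cl}{{\mathit{C}\!\ell}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\codim}{codim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\advance\oddsidemargin by-0.5in
\advance\evensidemargin by-0.5in
\advance\textwidth by1.0in

\begin{document}
\title[Kostant's Clifford algebra conjecture]{A short proof of Kostant's
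Clifford algebra conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a complex semisimple Lie algebra with Cartan subalgebra $\h$.
The Harish-Chandra map identifies the $\g$-invariants in the Clifford
algebra $\Cl(\g)$ with $\Cl(\h)$, and the primitive invariants with $\h$.
Kostant conjectured that it takes the grading by degree to the grading
defined by the principal three-dimensional subalgebra of the Langlands
dual $\g^\vee$; this was established by Joseph and by Alekseev and Moreau.
We give a short proof of all these statements, uniform in the type of $\g$
and based only on textbook results. The key step shows that a certain
resolvent in $\g^\vee$ has no poles, because its set of poles is stable
under the Weyl group.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\section*{Introduction}

The skew-symmetric invariants of a complex semisimple Lie algebra $\g$
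form an exterior algebra on a graded space $P$ of primitive invariants,
whose dimension is the rank of $\g$. This classical theorem of Hopf, Koszul
and Samelson has a Clifford counterpart, found by Kostant \cite{Ko}: the
subalgebra $J=\Cl(\g)^\g$ of $\Cl(\g)$ is a Clifford algebra on the same
space $P$. Bazlov \cite{Ba} studied $J$ by means of the Harish-Chandra map
$\Phi\colon\Cl(\g)\to\Cl(\h)$. He showed that $\Phi$ restricts to an
isomorphism $J\to\Cl(\h)$ and that $\Phi(P)=\h$; the latter fact was also
known to Kostant. The Cartan subalgebra thereby inherits a grading from
$P$. Kostant's conjecture says that this is the grading cut out by the
principal $\Sl_2$-subalgebra of the Langlands dual Lie algebra $\g^\vee$.

The conjecture is stated as Theorem~5.5 of \cite{Ba}, but the argument given
there has a gap in its treatment of lower order terms; see
\cite[\S1]{AM} and \cite[5.4]{J2}. The known complete proofs have two
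parts. One part translates the problem into a statement about equivariant
maps $\g\to U(\g)$, using Kostant's theory of transgression in
$\Cl(\g)$ \cite{AM,Ko}; another route to that theory, through Weil
algebras, is given in \cite{CGKP}. The other part is Joseph's proof of the
translated statement \cite{J1,J2}. It analyses the action of the
Bernstein--Gelfand--Gelfand operators on Zhelobenko invariants, with
additional work for root systems that are not simply laced, and reduces the
problem to its symmetric algebra analogue, due to Rohr \cite{Ro}. For
types $A$ and $C$ there is also a combinatorial proof \cite{KM}.

In the present paper both parts are replaced by short arguments. An
equivariant map $\g\to U(\g)$ of order at most $m$ gives a polynomial map
$q\colon\h^*\to\h^*$ of degree at most $m$. Regard $\h^*$ as the Cartan
subalgebra of $\g^\vee$, let $e$ be the principal nilpotent element of
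$\g^\vee$, and form
$$
   R(\lambda)=\bigl(1-\ad(\lambda+e)\bigr)^{-1}q(\lambda).
$$
The poles of $R$ can lie only on the hyperplanes
$\pair{\lambda}{\beta^\vee}=1$ with $\beta$ a positive root. An $\Sl_2$
calculation shows that the set of poles is stable under the Weyl group, so
it is empty. It follows that $(\ad e)^{m+1}q(t\rho)$, a polynomial in $t$ of
degree at most $m$, vanishes at $t=1,\frac12,\dots,\frac1{m+1}$ and is
therefore zero. This is the heart of the conjecture. On the Clifford side,
transgression is not needed: we show directly that the preimage of $\h$ in
$J$ is stable under the degree operator and coincides with $P$.

The two main theorems of \cite{Ba} appear below as
Theorems~\ref{thm:main1} and~\ref{thm:main2}, for every semisimple $\g$
and every non-degenerate invariant form. Apart from basic facts on highest
weight modules, we quote only Weyl's character formula and the theorems on
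polynomial invariants recalled in~\ref{sub:inv}. No result of the papers
discussed above is assumed.

\subsection*{Attributions}
Proposition~\ref{prop:rho} is a form of Kostant's $\rho$-decomposition, and
its proof by means of the spin module follows his idea; see \cite{Ko} and
the exposition in \cite{Me}. The facts about $P$ in Section~\ref{sect:iso}
are due to Kostant and Bazlov, and Proposition~\ref{prop:degree} is a
variant of the reduction in \cite{AM,Ba}. Lemma~\ref{lem:rankone} is
equivalent to \cite[Proposition 3.3]{J2}. The denominators
$1-\pair{\lambda}{\beta^\vee}$, and the plan of comparing $q$ with its
leading term on the line $\C\rho$, are present in Joseph's work. The
conjugation of $\lambda+e$ to $s_i\lambda+e$ is a standard identity from
the theory of the Kostant slice. To our knowledge, the resolvent argument
and the use of the degree operator in place of transgression are new.

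\tableofcontents

\section{Covariants and the classical Harish-Chandra map}

We begin with the enveloping algebra, where a single rank one calculation
provides everything that will be needed later.

\subsection{Notation and symmetric invariants}
\label{sub:inv}

Throughout, $\g=\n_-\oplus\h\oplus\n_+$ is a complex semisimple Lie algebra
of rank $r$ with a non-degenerate invariant symmetric bilinear form
$(\,,\,)$. It has $n$ positive roots, with half sum $\rho$, so that
$\dim\g=2n+r$. The simple roots are $\alpha_1,\dots,\alpha_r$, the simple
reflections $s_i$ generate the Weyl group $W$, and $\beta^\vee\in\h$ is the
coroot of a root $\beta$. For $x\in\g$, let $\partial_x$ be the derivation of
$S(\g)$ with $\partial_xy=(x,y)$ for $y\in\g$.

Write $b\mapsto\bar b$ for the projection $S(\g)\to S(\h)$ along the ideal
generated by $\n_-+\n_+$. By Chevalley's theorems, there are homogeneous
$b_1,\dots,b_r\in S(\g)^\g$ such that the $\bar b_j$ freely generate
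$S(\h)^W$. If $\deg b_j=m_j+1$, then
\begin{equation}
\label{eq:sum}
   m_1+\dots+m_r=n,
\end{equation}
and the Jacobian of the $\bar b_j$ is a non-zero multiple of
$\prod_{\beta>0}\beta^\vee$; see \cite[7.3]{Dix} and
\cite[3.5, 3.9, 3.13]{Hu}. The Jacobian does not vanish at $\rho$, so the
linear forms
\begin{equation}
\label{eq:w}
   w_j\colon h\mapsto(\partial_h\bar b_j)(\rho),\qquad j=1,\dots,r,
\end{equation}
are a basis of $\h^*$.

\subsection{Covariants}

Let $U_m(\g)$ denote the standard filtration of $U(\g)$, and let
$\Psi\colon U(\g)\to S(\h)$ be the projection along
$\n_-U(\g)+U(\g)\n_+$. If $u\in U(\g)$ has weight zero, it acts on any highest
weight vector of weight $\mu$ by the scalar $\Psi(u)(\mu)$.

A \emph{covariant of order $\le m$} is a $\g$-module map
$F\colon\g\to U_m(\g)$, for the adjoint actions. It defines a polynomial map
$q_F\colon\h^*\to\h^*$ of degree at most $m$ by
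$$
   \pair{q_F(\lambda)}{h}=\Psi(F(h))(\lambda-\rho),\qquad h\in\h.
$$
Let $q_F^0$ be the homogeneous part of $q_F$ of degree $m$. For example, if
$\sym\colon S(\g)\to U(\g)$ is the symmetrisation map, then
$F_j(x)=\sym(\partial_xb_j)$ is a covariant of order $\le m_j$. By the
Poincar\'e--Birkhoff--Witt (PBW) theorem, the degree $m_j$ part of
$\Psi(F_j(h))$ is $\overline{\partial_hb_j}=\partial_h\bar b_j$. Hence
\begin{equation}
\label{eq:top}
   q_{F_j}^0(\rho)=w_j.
\end{equation}

\begin{lemma}
\label{lem:rankone}
Let $F$ be a covariant and $q=q_F$. For each $i$ there is a polynomial $a_i$
on $\h^*$ such that, with $c=\pair{\lambda}{\alpha_i^\vee}$,
$$
   \pair{q(\lambda)}{\alpha_i^\vee}=(c-1)\,a_i(\lambda),\qquad
   q(s_i\lambda)=q(\lambda)-c\,a_i(\lambda)\,\alpha_i .
$$
\end{lemma}

\begin{proof}
Take root vectors $x,y\in\g$ of weights $\alpha_i,-\alpha_i$ with
$[x,y]=\alpha_i^\vee$, and let $v$ be the generator of the Verma module of
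highest weight $\lambda-\rho$. As $F(y)$ has weight $-\alpha_i$, it lies in
$yU(\h)+U(\g)\n_+$ by PBW. So $F(y)v=a_i(\lambda)\,yv$ for a polynomial
$a_i$. The first identity follows from
$$
   F(\alpha_i^\vee)v=[x,F(y)]v=a_i(\lambda)\,xyv=(c-1)\,a_i(\lambda)\,v .
$$
For $h\in\h$ we have $[y,F(h)]=\alpha_i(h)F(y)$, and $[y,F(y)]=0$. Therefore
$$
   F(h)y^kv=\bigl(\pair{q(\lambda)}{h}-k\,a_i(\lambda)\,\alpha_i(h)\bigr)y^kv
   \qquad(k\ge0).
$$
When $c$ is a positive integer, $y^cv$ is a non-zero highest weight vector of
weight $s_i\lambda-\rho$. This proves the second identity for a Zariski dense
set of $\lambda$, hence for all $\lambda$.
\end{proof}

\section{The Clifford algebra and its $\rho$-decomposition}

In this section we fix conventions on $\Cl(\g)$ and exhibit its
Harish-Chandra map as a matrix coefficient.

\subsection{The algebra $\Cl(\g)$}

The Clifford algebra is generated by $\g$ subject to $xy+yx=2(x,y)$. Let
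$\{\xi_a\}$ be an orthonormal basis of $\g$. We identify $\Cl(\g)$ with
$\exterior\g$ by skew-symmetrisation, so that a product of distinct $\xi_a$
is equal to their wedge product. Extend $(\,,\,)$ to $\exterior\g$ by
declaring the increasing products of the $\xi_a$ orthonormal. The following
facts are immediate on these monomials.
\begin{itemize}
\item[(C1)] If $u\in\exterior^k\g$ and $u'\in\exterior^l\g$, then $uu'$ is
$u\wedge u'$ plus terms of lower degree. Its constant term is $\pm(u,u')$,
which is zero when $k\ne l$.
\item[(C2)] Contraction with $x\in\g$ is given on $\exterior^k\g$ by
$\iota(x)u=\frac12(xu-(-1)^kux)$. It lowers the degree by one and is an odd
derivation of the Clifford product.
\item[(C3)] The degree operator $N$, equal to $k$ on $\exterior^k\g$, is
$Nu=\sum_a\xi_a\cdot\iota(\xi_a)u$.
\end{itemize}

For $x\in\g$ put $\delta(x)=\frac14\sum_a\xi_a\cdot[\xi_a,x]_\g$. The Clifford
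relations give $\delta(x)y-y\delta(x)=[x,y]_\g$ for $y\in\g$, so the adjoint
action of $x$ on $\Cl(\g)$ is the commutator with $\delta(x)$. Since $\delta$
is equivariant, it follows that it extends to an algebra homomorphism
$\delta\colon U(\g)\to\Cl(\g)$. Elements of $\delta(U_m(\g))$ have degree at
most $2m$. If $x_\beta,y_\beta$ are root vectors of weights $\beta,-\beta$
with $(x_\beta,y_\beta)=1$, then for $h\in\h$
\begin{equation}
\label{eq:delta}
   \delta(h)=\frac14\sum_{\beta>0}\beta(h)(x_\beta y_\beta-y_\beta x_\beta)
   =\rho(h)-\frac12\sum_{\beta>0}\beta(h)\,y_\beta x_\beta .
\end{equation}

Multiplication gives
$\Cl(\g)=\exterior\n_-\otimes\Cl(\h)\otimes\exterior\n_+$ as vector spaces.
The \emph{Harish-Chandra map} $\Phi\colon\Cl(\g)\to\Cl(\h)$ is the projection
along $\n_-\Cl(\g)+\Cl(\g)\n_+$. It preserves parity, and $\Phi(\g)=\h$.

\subsection{$\Phi$ as a matrix coefficient}

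Let $V$ be the simple $\g$-module of highest weight $\rho$, with highest
weight vector $v_+$. By Weyl's formula its character is
$e^\rho\prod_{\beta>0}(1+e^{-\beta})$, so $\dim V=2^n$. For $A\in\End V$, let
$\varphi(A)v_+$ be the component of $Av_+$ of weight $\rho$. The linear form
$\varphi$ vanishes on operators of non-zero weight.

\begin{proposition}
\label{prop:rho}
There is an isomorphism of (ungraded) algebras
$\Cl(\g)\cong\End V\otimes\Cl(\h)$ under which $\delta(u)$ becomes
$u|_V\otimes1$ for $u\in U(\g)$, and $\Phi$ becomes $\varphi\otimes\id$.
\end{proposition}

\begin{proof}
The quotient $M=\Cl(\g)/\Cl(\g)\n_+$ is a left $\Cl(\g)$-module. It is also a
right $\Cl(\h)$-module, since $\h$ anticommutes with $\n_+$, and as such it
is free on the ordered monomials $y_S=\prod_{\beta\in S}y_\beta$, where $S$ is
a set of positive roots. Let $\g$ act on $M$ through $\delta$. By
\eqref{eq:delta}, the subspace $y_S\Cl(\h)$ has weight
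$\rho-\sum_{\beta\in S}\beta$. The character of $M$ is thus $2^r$ times that
of $V$. So $M$ is a sum of copies of $V$, and its space of highest weight
vectors is $\Cl(\h)$. This gives an isomorphism $V\otimes\Cl(\h)\cong M$,
$v_+\otimes c\mapsto c$, which respects the actions of $\g$ and $\Cl(\h)$.

Left multiplication now defines an algebra map
$$
   \Cl(\g)\to\End_{\Cl(\h)}M=\End V\otimes\Cl(\h).
$$
Since $M$ is graded by parity, so is the kernel, which is therefore stable
under contractions by (C2). Suitable contractions turn any non-zero element
into a non-zero scalar, so the kernel is zero. Both algebras have dimension
$2^{2n+r}$, hence the map is bijective. The claim about $\delta$ holds by
construction. The claim about $\Phi$ holds because $\Phi(u)$ is the component
of weight $\rho$ of $u\cdot1\in M$.
\end{proof}

From now on we identify the two algebras and write $\End V$ for
$\End V\otimes1$. Note that $1\otimes\h$ is different from the subspace $\h$
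of $\g\subset\Cl(\g)$. The following lemma shows how much $\varphi$ detects.

\begin{lemma}
\label{lem:detect}
A subspace $\mathcal A\subset\End V$ which is stable under $\ad\g$ and killed
by $\varphi$ is zero.
\end{lemma}

\begin{proof}
The space $\mathcal Av_+$ is $\n_+$-stable, as $xAv_+=[x,A]v_+$ for $x\in\n_+$.
If it were non-zero, it would contain a non-zero vector killed by $\n_+$,
hence $v_+$, contrary to $\varphi(\mathcal A)=0$. So the common kernel of the
operators in $\mathcal A$ contains $v_+$. This kernel is a $\g$-submodule, and
is therefore all of $V$.
\end{proof}

\section{$\Phi$ identifies $J$ with $\Cl(\h)$ and $P$ with $\h$}
\label{sect:iso}

Let $J=\Cl(\g)^\g=(\exterior\g)^\g$, and let $J^+$ be its part of positive
degree. By definition, the space $P=\bigoplus_dP_d$ of \emph{primitive
invariants} is the orthogonal complement of $J^+\wedge J^+$ in $J^+$.

\subsection{The isomorphism theorem}

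\begin{theorem}
\label{thm:main1}
The map $\Phi$ restricts to an isomorphism of superalgebras $J\to\Cl(\h)$.
\end{theorem}

\begin{proof}
The algebra $J$ is the centraliser of $\delta(\g)$. By
Proposition~\ref{prop:rho} and Schur's lemma it equals $1\otimes\Cl(\h)$.
Finally, $\Phi(1\otimes c)=c$, and $\Phi$ preserves parity.
\end{proof}

In particular, $p_z=1\otimes z$ is an odd invariant for every $z\in\h$.

\begin{lemma}
\label{lem:contr}
One has $\g\subset\End V\otimes\h$. For $x\in\g$ and $z\in\h$, the element
$\iota(x)p_z$ lies in $\End V$, and $\varphi(\iota(x)p_z)=(\Phi(x),z)$.
\end{lemma}

\begin{proof}
Let $\ell$ be a linear form on $\Cl(\h)$ vanishing on $\h$. The subspace
$(\id\otimes\ell)(\g)$ of $\End V$ is stable under $\ad\g$, and is killed by
$\varphi$ because $\Phi(\g)=\h$. It is zero by Lemma~\ref{lem:detect}, which
proves the first claim. Now write $x=\sum_kA_k\otimes z_k$ with $z_k\in\h$.
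Then $\iota(x)p_z=\frac12(xp_z+p_zx)=\sum_k(z_k,z)A_k$, while
$\Phi(x)=\sum_k\varphi(A_k)z_k$.
\end{proof}

\subsection{The primitive invariants}

\begin{proposition}
\label{prop:P}
One has $P=1\otimes\h$, so that $\Phi$ maps $P$ bijectively onto $\h$. The
subspaces $\Phi(P_d)$ are pairwise orthogonal and are zero for even $d$, and
$\sum_dd\dim P_d=\dim\g$.
\end{proposition}

\begin{proof}
Put $P'=1\otimes\h$. By (C3) and Lemma~\ref{lem:contr}, $Np_z$ lies in
$\g\cdot\End V\subset\End V\otimes\h$. It is also invariant, so it lies in
$P'$. Thus $P'$ is stable under $N$; that is, $P'$ is a graded subspace of
$\exterior\g$. Its degrees are odd.

We have $p_zp_{z'}+p_{z'}p_z=2(z,z')$. If $p_z$ and $p_{z'}$ are homogeneous
of different degrees, the left-hand side has zero constant term by (C1), so
$(z,z')=0$. We can therefore choose a basis $p_1,\dots,p_r$ of $P'$,
homogeneous of degrees $d_1,\dots,d_r$, such that the $\Phi(p_j)$ are
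orthonormal. The $p_j$ anticommute and square to $1$. By
Theorem~\ref{thm:main1}, the products $p_I=p_{i_1}\cdots p_{i_k}$, for
$I=\{i_1<\dots<i_k\}$, are a basis of $J$.

Each $\iota(\xi_a)p_j$ lies in $\End V$ and so commutes with $J$. Hence (C2)
and (C3) give
$$
   Np_I=\sum_{l=1}^k(-1)^{l-1}(Np_{i_l})\,
   p_{i_1}\cdots\widehat{p_{i_l}}\cdots p_{i_k}
   =(d_{i_1}+\dots+d_{i_k})\,p_I .
$$
So $p_I$ is homogeneous, and equals $p_{i_1}\wedge\dots\wedge p_{i_k}$ by
(C1). It follows that $J^+\wedge J^+$ is spanned by the $p_I$ with $|I|\ge2$.
The product $p_Ip_{I'}$ is $\pm p_{I''}$, where $I''$ is the symmetric
difference of $I$ and $I'$. By (C1) again, $(p_I,p_{I'})\ne0$ exactly when
$I=I'$. This proves $P=P'$. Finally, the highest degree occurring in $J$ is
$d_1+\dots+d_r$, and $J$ contains the top exterior power of $\g$. So
$d_1+\dots+d_r=\dim\g$.
\end{proof}

\begin{remark}
The formula $p_I=p_{i_1}\wedge\dots\wedge p_{i_k}$ also shows that
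$J=\exterior P$ and that $\Phi\colon J\to\exterior\h$ respects wedge products.
\end{remark}

\subsection{Covariants give primitive invariants}

We now identify $\h^*$ with $\h$ by means of $(\,,\,)$.

\begin{proposition}
\label{prop:degree}
If $F$ is a covariant of order $\le m$, then
$q_F(2\rho)\in\bigoplus_{d\le2m+1}\Phi(P_d)$.
\end{proposition}

\begin{proof}
Put $z=q_F(2\rho)$ and consider the $\g$-module map
$$
   \g\to\End V,\qquad x\mapsto\delta(F(x))-\iota(x)p_z .
$$
Its values on root vectors have non-zero weight, so $\varphi$ kills them. For
$h\in\h$, Lemma~\ref{lem:contr} gives
$\varphi(\delta(F(h)))=\Psi(F(h))(\rho)=(z,h)=\varphi(\iota(h)p_z)$. By
Lemma~\ref{lem:detect} the map is zero. Hence every $\iota(x)p_z$ has degree
at most $2m$. By (C3), $Np_z$ has degree at most $2m+1$, and then so does
$p_z$.
\end{proof}

\section{The principal grading of the Cartan subalgebra}

It remains to locate the vectors $q_F(2\rho)$ relative to the principal
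$\Sl_2$-subalgebra of $\g^\vee$. We do this first, and then compare the two
gradings.

\subsection{The grading induced from $\g^\vee$}

The Lie algebra $\g^\vee$ has Cartan subalgebra $\h^*$, and its roots are the
$\beta^\vee$. It has Chevalley generators $e_i,f_i$ with
$$
   [\lambda,e_i]=\pair{\lambda}{\alpha_i^\vee}e_i,\qquad
   [\lambda,f_i]=-\pair{\lambda}{\alpha_i^\vee}f_i,\qquad
   [e_i,f_j]=\delta_{ij}\alpha_i\qquad(\lambda\in\h^*).
$$
The eigenvalues of $\ad\rho$ on $\g^\vee$ are integers, called \emph{heights},
and the subspace of height zero is $\h^*$. Put $e=\sum_ie_i$ and
$f=\sum_ic_if_i$, where $2\rho=\sum_ic_i\alpha_i$. Then $(e,2\rho,f)$ is the
principal $\Sl_2$-triple \cite{KoTDS}. Under it, $\g^\vee$ is a direct sum of
simple modules of odd dimension, each meeting $\h^*$ in a line. Let
$\h^\vee_d$ be the intersection of $\h^*$ with the sum of the $d$-dimensional
simple submodules. The \emph{principal grading} is
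$\h=\h^*=\bigoplus_d\h^\vee_d$. By the representation theory of $\Sl_2$, we
have $\sum_dd\dim\h^\vee_d=\dim\g^\vee=\dim\g$ and
$$
   K_m:=\bigoplus_{d\le2m+1}\h^\vee_d=\h^*\cap\ker(\ad e)^{m+1}.
$$

The $\h^\vee_d$ are pairwise orthogonal. Indeed, the form on $\h^*$ is
$W$-invariant, so it is the restriction of a linear combination of the Killing
forms of the simple ideals of $\g^\vee$. For this invariant form on $\g^\vee$,
non-isomorphic simple $\Sl_2$-submodules are orthogonal.

\subsection{The resolvent has no poles}

Consider the operator $T(\lambda)=1-\ad(\lambda+e)$ on $\g^\vee$. It is
triangular with respect to height, and invertible for generic
$\lambda\in\h^*$.

\begin{proposition}
\label{prop:resolvent}
If $F$ is a covariant and $q=q_F$, the rational map
$R(\lambda)=T(\lambda)^{-1}q(\lambda)$ from $\h^*$ to $\g^\vee$ is polynomial.
\end{proposition}

\begin{proof}
The Borel subalgebra of $\g^\vee$ formed by the non-negative heights contains
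$q(\lambda)$ and is preserved by $T(\lambda)$. So $R$ takes values in it, and
the least common denominator $D$ of the coordinates of $R$ divides the
determinant of $T(\lambda)$ on this subalgebra, which is
\begin{equation}
\label{eq:det}
   \prod_{\beta>0}\bigl(1-\pair{\lambda}{\beta^\vee}\bigr).
\end{equation}

Fix $i$, and write $c=\pair{\lambda}{\alpha_i^\vee}$ and $a=a_i(\lambda)$ as in
Lemma~\ref{lem:rankone}. The automorphism $\tau=\exp(c\ad f_i)$ of $\g^\vee$
depends polynomially on $\lambda$. It sends $\lambda$ to $\lambda+c^2f_i$ and
$e$ to $e-c\alpha_i-c^2f_i$. Thus $\tau(\lambda+e)=s_i\lambda+e$, and
$T(s_i\lambda)\tau=\tau T(\lambda)$. By the first identity of
Lemma~\ref{lem:rankone} and the relations in $\g^\vee$,
$$
   \tau q(\lambda)=q(\lambda)+c(c-1)a\,f_i,\qquad
   T(s_i\lambda)f_i=(1-c)f_i-\alpha_i .
$$
Combining these with the second identity of that lemma, we find
$$
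   T(s_i\lambda)\bigl(\tau R(\lambda)+ca\,f_i\bigr)
   =q(\lambda)-ca\,\alpha_i=q(s_i\lambda).
$$
In other words,
$$
   R(s_i\lambda)=\tau R(\lambda)+ca\,f_i .
$$
Hence $D(s_i\lambda)$ divides $D(\lambda)$. The degrees being equal, $D$ is
invariant up to a scalar under each $s_i$, and so under $W$. If
$1-\pair{\lambda}{\beta^\vee}$ divided $D$, then so would its image
$1+\pair{\lambda}{\beta^\vee}$ under the reflection in $\beta$. But the latter
does not divide \eqref{eq:det}. Therefore $D$ is constant.
\end{proof}

\begin{corollary}
\label{cor:line}
Let $F$ be a covariant of order $\le m$. Then $q_F^0(\rho)\in K_m$, and for all
$t\in\C$
$$
   q_F(t\rho)\ \in\ \prod_{k=1}^m\Bigl(t-\frac1k\Bigr)\,q_F^0(\rho)+K_{m-1}.
$$
\end{corollary}

\begin{proof}
Let $R_k(t)$ be the component of height $k$ of $R(t\rho)$; it is a polynomial
in $t$ by Proposition~\ref{prop:resolvent}. The equation
$T(t\rho)R(t\rho)=q_F(t\rho)$ says that $R_0(t)=q_F(t\rho)$ and
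$(1-kt)R_k(t)=[e,R_{k-1}(t)]$ for $k\ge1$. Consequently
$$
   (\ad e)^kq_F(t\rho)=(1-t)(1-2t)\cdots(1-kt)\,R_k(t).
$$
The left-hand side has degree at most $m$ in $t$, and its coefficient of $t^m$
is $(\ad e)^kq_F^0(\rho)$. For $k=m+1$ it has $m+1$ distinct zeros, so it
vanishes, and $q_F^0(\rho)\in K_m$. For $k=m$ its zeros force it to equal
$\prod_{l=1}^m(t-\frac1l)\,(\ad e)^mq_F^0(\rho)$, which is the second claim.
\end{proof}

\subsection{Kostant's conjecture}

We can now prove the second main theorem.

\begin{theorem}
\label{thm:main2}
The bijection $\Phi\colon P\to\h$ takes the grading by degree to the principal
grading induced from $\g^\vee$. That is, $\Phi(P_d)=\h^\vee_d$ for all $d$.
\end{theorem}

\begin{proof}
Both gradings of $\h$ satisfy the hypothesis of the counting
Lemma~\ref{lem:count} below; for the first one this is
Proposition~\ref{prop:P}. By \eqref{eq:top} and Corollary~\ref{cor:line}, the
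basis \eqref{eq:w} satisfies $w_j\in K_{m_j}$. So Lemma~\ref{lem:count} shows
that $K_m$ is spanned by the $w_j$ with $m_j\le m$.

Put $z_j=q_{F_j}(2\rho)$. By Corollary~\ref{cor:line} with $t=2$, the vector
$z_j$ is a non-zero multiple of $w_j$ plus a combination of the $w_l$ with
$m_l<m_j$. Hence the $z_j$ are a basis of $\h$, and those with $m_j\le m$ span
$K_m$. On the other hand, $z_j\in\bigoplus_{d\le2m_j+1}\Phi(P_d)$ by
Proposition~\ref{prop:degree}. A second application of Lemma~\ref{lem:count}
gives
$$
   \bigoplus_{d\le2m+1}\Phi(P_d)=\operatorname{span}\{z_j: m_j\le m\}=K_m
   \qquad\text{for all }m.
$$
Both gradings are orthogonal with respect to a non-degenerate form. For each
of them, the component of degree $2m+1$ is therefore $K_m\cap K_{m-1}^\perp$.
\end{proof}

\begin{lemma}
\label{lem:count}
Let $\h=\bigoplus_{k\ge0}L_{2k+1}$ be a grading with $\sum_dd\dim L_d=\dim\g$,
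and put $L^{(m)}=\bigoplus_{k\le m}L_{2k+1}$. If $u_1,\dots,u_r$ is a basis of
$\h$ with $u_j\in L^{(m_j)}$, then $L^{(m)}$ is spanned by the $u_j$ with
$m_j\le m$.
\end{lemma}

\begin{proof}
For every $m\ge0$ we have $\codim L^{(m)}\le\#\{j:m_j>m\}$. Summed over $m$,
the left-hand side gives $\sum_kk\dim L_{2k+1}=(\dim\g-r)/2=n$, and the
right-hand side gives $\sum_jm_j=n$ by \eqref{eq:sum}. So all these
inequalities are equalities.
\end{proof}

\end{document}
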